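# A direct proof of the classification of prosoluble subgroups of profinite 3-manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes and Zalesskii classified the finitely generated prosoluble subgroups of profinite completions of 3-manifold groups. We give a direct proof, based on two elementary lemmas about groups acting on simply connected profinite graphs. It uses neither the classification of pro-$p$ subgroups nor the structure theory of subgroups of free profinite products. We add three families of Nil manifolds missing from the original statement. The same argument proves a conjecture of Lopes and Zalesskii on pro-$\mathcal C$ subgroups.

## 1. Introduction

Subgroups of profinite groups are closed, maps are continuous, and $d(H)$ is the minimal number of topological generators. Put $\widehat{\mathbb Z}_\pi=\prod_{p\in\pi}\mathbb Z_p$. An infinite *Frobenius group* means a group $\widehat{\mathbb Z}_\pi\rtimes C$, where $C\ne1$ is finite cyclic and acts faithfully on $\mathbb Z_p/p\mathbb Z_p$ for each $p\in\pi$. A *torus bundle group* is a group $\mathbb Z^2\rtimes_A\mathbb Z$.

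For a prime $p$, let $\mathcal L_p$ be the following list of pro-$p$ groups.

- **(L1)** Finite cyclic $p$-groups and, for $p=2$, generalized quaternion groups.
- **(L2)** Pro-$p$ completions of torus bundle groups and, for $p=2$, of torsion-free groups containing one with index 2.
- **(L3)** Pro-$p$ completions of residually-$p$ fundamental groups of Seifert manifolds with non-empty boundary and hyperbolic base.
- **(L4)†** For $p=3$, respectively $p=2$, pro-$p$ completions of fundamental groups of closed Nil manifolds fibred over $S^2(3,3,3)$, respectively $S^2(2,4,4)$.

**Theorem 1.** *Let $M$ be a compact orientable 3-manifold and $H$ a finitely generated prosoluble subgroup of $\widehat{\pi_1M}$. Then one of the following holds.*

- **(i)** *For some prime $p$, $H$ embeds in a free prosoluble product of finitely many groups from $\mathcal L_p$.*
- **(ii)** *$H$ is a Frobenius group $\widehat{\mathbb Z}_\pi\rtimes C$.*
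- **(iii)** *$H$ embeds in a central extension of a dihedral, tetrahedral or octahedral group by a cyclic group of even order.*
- **(iv)** *$H$ embeds in the completion of a 3-dimensional Bieberbach group.*
- **(v)** *$H$ embeds in the completion of a group containing a torus bundle group with index at most 2.*
- **(v′)†** *$H$ embeds in the completion of the fundamental group of a closed Nil manifold fibred over $S^2(3,3,3)$, $S^2(2,4,4)$ or $S^2(2,3,6)$.*
- **(vi)** *$H$ has a normal subgroup $\widehat{\mathbb Z}_\sigma$ on which it acts by $\pm1$, and the quotient embeds in a free prosoluble product of finitely many finite cyclic $p$-groups.*

This is the main theorem, Theorem E, of Lopes and Zalesskii [LZ1]. (We letter the theorems of their introduction A–G.) Items (L1)–(L3) form a sublist of their list, provided their $C_p$ is read as any finite cyclic $p$-group, as lens space summands require. The items marked † do not appear in [LZ1]. The statement is false without them; see Remark 12.

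**Previous work.** The only earlier proof I know is that of [LZ1]. Besides the geometric decompositions of $\widehat{\pi_1M}$, it relies on:

- Zalesskii's description of prosoluble subgroups of free profinite products [Z3], which extends work of Jarden [J] and Pop [P];
- the theory of projective piles and their embeddings in free products over profinite spaces [Z2];
- Wilton and Zalesskii's classification of pro-$p$ subgroups [WZ1, WZ2], which rests on the Herfort–Zalesskii theory of virtually free pro-$p$ groups;
- the structure and subgroup theorems of profinite Bass–Serre theory.

The recent paper [LZ2] obtains partial results for pro-$\mathcal C$ groups by related methods.

**What is new.** We keep the geometric decompositions and use none of those four ingredients. Instead we prove the following theorem directly from simple connectivity. Its terms are defined in §2.

**Theorem 2.** *Let a finitely generated prosoluble group $H$ act acylindrically on a tree. Then its maximal non-trivial vertex stabilizers fall into finitely many conjugacy classes. Representatives $H_1,\dots,H_n$ form a malnormal family, $H$ is projective relative to them, and $\sum d(H_i)\le d(H)$. One of the following holds:*

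- **(a)** *$H$ fixes a vertex;*
- **(b)** *all the $H_i$ are pro-$p$ for one prime $p$;*
- **(c)** *$H$ is a Frobenius group $\widehat{\mathbb Z}_\pi\rtimes H_1$.*

*Moreover, $H$ embeds in $H_1\amalg\dots\amalg H_n\amalg F$, with $F$ free of rank $d(H)$, in both the profinite and the prosoluble category.*

This gives Theorems F and G of [LZ1]. The factor $F$, omitted there, is needed when $H$ acts freely. Theorems A–D are deduced in §6. A small change in the proof gives a new result, conjectured in [LZ2].

**Theorem 3.** *Let $\Gamma$ be a torsion-free hyperbolic virtually compact special group. Let $\mathcal C$ be a class of finite groups that is closed under subgroups and quotients and does not contain all finite groups. Then every finitely generated subgroup of $\widehat\Gamma$ whose finite quotients lie in $\mathcal C$ is projective.*

Some ideas are borrowed. Relative projectivity goes back to Haran [Ha] and Pop. Playing two primes against each other in a non-soluble finite group is due to Jarden and Pop. Lemma 7 extends the observation of [WZ1, Lemma 11.2] that a profinite amalgam is too large to be pro-$p$.

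## 2. Preliminaries

### Trees

A *graph* consists of profinite spaces $V$ and $E$ with continuous maps $d_0,d_1:E\to V$. Subgraphs are closed, and actions commute with $d_0$ and $d_1$. A graph is *connected* if every continuous map from $V$ to a finite set that is constant along edges is constant.

In this paper a *tree* is a simply connected graph: a non-empty connected graph whose finite Galois coverings are trivial. Explicitly:

> **(T)** For every finite group $Q$ and continuous $a:E\to Q$, there is a continuous $b:V\to Q$ with $a(e)=b(d_0e)^{-1}b(d_1e)$.

The standard graph of a finite graph of profinite groups is a tree [R, Theorem 6.3.5]. Property (T) passes to connected subgraphs, by extending $a$, and to the barycentric subdivision. We use these basic facts [R, §2.1, §2.4, Theorem 4.1.5].

- The components of a subgraph $S$ of a tree are subtrees. They form a profinite space $\pi_0(S)$.
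- Non-empty intersections of subtrees, and non-empty fixed sets of groups, are subtrees.
- A group acting on a tree has a minimal invariant subtree, which is unique unless the group fixes a vertex. So a group preserving two disjoint subtrees fixes a vertex.
- A tree of finite diameter is an ordinary tree. A group acting on it fixes the centre, and hence a vertex.

An action on $T$ is *acylindrical* if the fixed set $T^h$ of every $h\neq1$ is empty or has finite diameter. No uniform bound is needed.

### Relative projectivity

Let $H_1,\dots,H_n\le H$. The family is *malnormal* if each $h\ne1$ fixes at most one point of $\bigsqcup H/H_i$.

A *lifting problem* consists of an epimorphism $\alpha:B\to A$ of finite groups with kernel $K$, a homomorphism $\varphi:H\to A$, and homomorphisms $\psi_i:H_i\to B$ lifting $\varphi|_{H_i}$. A *solution* is a homomorphism $\psi:H\to B$ lifting $\varphi$ whose restriction to each $H_i$ is $K$-conjugate to $\psi_i$.

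We call $H$ *projective relative to* the $H_i$ if every lifting problem with $K$ soluble has a solution. For $n=0$ this says that $\operatorname{cd}H\le1$, that is, $H$ is projective.

The notion is transitive: if $H_i$ is projective relative to a family of its own subgroups, we may replace $H_i$ by that family. In particular, projective members can be dropped. Malnormality is transitive in the same way.

**Lemma 4.** *Let $H$ be finitely generated, prosoluble, and projective relative to $H_1,\dots,H_n$.*

1. *$H$ embeds in the free prosoluble product $\Pi=H_1\amalg\dots\amalg H_n\amalg F$, with $F$ free of rank $d(H)$. If all lifting problems have solutions, the same holds in the profinite category.*
2. *If $H_i\le G_i$ with $G_i$ prosoluble, and $p$ is any prime, then $H$ embeds in the free prosoluble product of the $G_i$ and finitely many copies of $C_p$.*
3. *If $H$ is pro-$p$, it is the free pro-$p$ product of the $H_i$ and a free pro-$p$ group.*

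*Proof.* (1) Let $\theta:\Pi\to H$ be the inclusion on each $H_i$ and surjective on $F$. For $R$ open and normal in $\Pi$, the set of lifts of $H\to H/\theta(R)$ to $\Pi/R$ is finite and non-empty. A point in the inverse limit of these sets is a section of $\theta$.

(2) Free prosoluble products preserve embeddings of factors [RZ, §9.1]. Also, $F$ embeds in the free prosoluble product of $d(H)+1$ copies of $C_p$, because the kernel of the folding map to $C_p$ is free of rank $d(H)(p-1)$.

(3) Taking $A=1$ and $B=C_p$ shows that the map $\bigoplus H_i/\Phi(H_i)\to H/\Phi(H)$ of Frattini quotients is injective. Repeat (1) in the pro-$p$ category, choosing $F$ so that $\theta$ is an isomorphism on Frattini quotients. The section is then surjective. ∎

## 3. Gluing homomorphisms

Let a profinite group $H$ act on a tree $T$, and let $N$ be an open normal subgroup. Put
$$S=S(H,N)=\{x\in T: H_x\not\le N\}.$$
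This is an invariant subgraph; it is closed because $H\smallsetminus N$ is compact. The next lemma says that homomorphisms can be prescribed independently on separate parts of $S$.

**Lemma 5.** *Let $Y$ be a non-empty finite $H/N$-set, and let $\lambda:S\to Y$ be continuous, equivariant and constant on components. Let $\alpha:B\to A$ be an epimorphism of finite groups with kernel $K$, and let $\varphi:H/N\to A$ be a homomorphism. For each $y$ in a set of orbit representatives of $Y$, let $\psi_y:H_y/N\to B$ be a homomorphism lifting $\varphi$.*

*Then $\varphi$ lifts to a homomorphism $\psi:H\to B$ that is $K$-conjugate to $\psi_y$ on $H_v$, for each representative $y$ and each vertex $v\in\lambda^{-1}(y)$.*

*Proof.* We use the following extension principle twice. Let a finite group act on a profinite space $X$, freely outside a closed invariant set $X_0$. Let it act compatibly on $X\times W$, where $W$ is finite and non-empty. Then every continuous equivariant section over $X_0$ extends to one over $X$.

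To see this, first extend the section continuously. The points at which it is equivariant form a clopen invariant set containing $X_0$. On the complement the action is free, so it has a clopen fundamental domain. Redefine the section on the complement by translating from this domain.

Apply the principle to $H/N$ acting on $N\backslash V$. It extends $\lambda$ to an equivariant map $V\to Y$.

For each $u$ in the orbit of a representative $y$, choose $t_u\in H$ with $t_uy=u$, and a lift $s_u\in B$ of $\varphi(t_u)$. Take $t_y=1$ and $s_y=1$. For a vertex $v$ with $\lambda(v)=u$, set
$$c(h,v)=s_{hu}\,\psi_y(t_{hu}^{-1}ht_u)\,s_u^{-1}.$$
Then $\alpha(c(h,v))=\varphi(h)$ and $c(gh,v)=c(g,hv)c(h,v)$. So $H/N$ acts on $(N\backslash E)\times K$ by
$$h(e,k)=\bigl(he,\ c(h,d_0e)\,k\,c(h,d_1e)^{-1}\bigr).$$
The constant section $1$ is equivariant over the edges of $S$. Extending it gives a continuous $a:E\to K$ with
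$$a(he)\,c(h,d_1e)=c(h,d_0e)\,a(e).$$

Take $b:V\to K$ as in (T). The last identity says that
$$\psi(h)=b(hv)\,c(h,v)\,b(v)^{-1}$$
has the same value at both ends of each edge, so it is independent of $v$. The cocycle identity makes $\psi$ a homomorphism, and it lifts $\varphi$. If $\lambda(v)=y$ and $h\in H_v$, then $\psi(h)=b(v)\psi_y(h)b(v)^{-1}$. ∎

**Corollary 6.** *If $H$ is finitely generated, it has finitely many orbits on $\pi_0(S)$.*

*Proof.* If there are at least $m$ orbits, the profinite space $H\backslash\pi_0(S)$ maps continuously onto $Y=\{1,\dots,m\}$. Apply Lemma 5 with $A=1$ and $B=H/N$, taking one $\psi_y$ to be the identity and the rest trivial. This gives $m$ distinct homomorphisms $H\to H/N$. Hence $m\le|H/N|^{d(H)}$. ∎

## 4. The stabilizer of a component fixes a vertex

Let a prosoluble group $L$ act acylindrically on a tree. Say that a subtree $P$ *spans* if $LP$ is connected. A vertex spans exactly when $L$ fixes it.

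**Lemma 7.** *Let $P$ and $P'$ be subtrees with a common vertex $x$ such that $L_x\ne1$. If $P\cup P'$ spans, then $P$ or $P'$ spans.*

*Proof.* Suppose neither spans. We work in the tree $LP\cup LP'$. For every sufficiently small open normal $N\le L$, the finite transitive $L$-sets
$$I=N\backslash\pi_0(LP),\qquad I'=N\backslash\pi_0(LP')$$
each have at least two points. Let $i:LP\to I$ and $i':LP'\to I'$ be the natural maps. Let $Z$ be the finite bipartite graph on $I\sqcup I'$ whose edges are the pairs $(i(v),i'(v))$ with $v\in LP\cap LP'$.

The graph $Z$ is connected. It has no vertex of degree one: otherwise a whole side would have degree one, and the other side would be a single point. So $Z$ is a cycle, or it has at least two edges outside a maximal subtree.

*The second case is impossible.* Label the edges of $Z$ by elements that generate $A_5$, with label $1$ on the maximal subtree. Send each vertex $v$ of $LP\cap LP'$ to the label of $(i(v),i'(v))$, and extend to a continuous $N$-invariant map $f:V\to A_5$. Define
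$$a(e)=1\ \text{ on } LP,\qquad a(e)=f(d_0e)^{-1}f(d_1e)\ \text{ on } LP'.$$
The formulas agree on the overlap. Take $b$ as in (T). Since $a$ is $N$-invariant, $\rho(g)=b(gv)b(v)^{-1}$ is independent of $v$ and defines a homomorphism $\rho:N\to A_5$.

The function $b$ is constant on components of $LP$, and $bf^{-1}$ is constant on components of $LP'$. Thus $\rho(N)b$ and $\rho(N)bf^{-1}$ assign a right coset of $\rho(N)$ to each vertex of $Z$. The cosets at the ends of an edge differ by right multiplication by its label. Using the maximal subtree, we see that all these cosets coincide. This one coset is therefore invariant under all labels. So $\rho(N)=A_5$, contradicting prosolubility.

*Hence $Z$ is a cycle for all small $N$.* The group $L_x$ fixes two adjacent vertices of $Z$, so it acts trivially on $Z$. Therefore the kernel $R$ of the action of $L$ on $\pi_0(LP)$ contains $L_x\ne1$.

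Since $R$ preserves two disjoint subtrees, it fixes a vertex. Its fixed tree is $L$-invariant and has finite diameter, so $L$ fixes a vertex of $LP\cup LP'$. This contradicts the transitivity of $L$ on $I$ and $I'$. ∎

**Proposition 8.** *Let a finitely generated prosoluble group $H$ act acylindrically on a tree $T$. Let $J$ be a component of $S(H,N)$, with stabilizer $L$. Then $L$ fixes a vertex of $J$.*

Here $J$ is a component in the profinite sense, so it is not known in advance to be path connected.

*Proof.* Every $x\in J$ has $L_x=H_x\ne1$, so Lemma 7 applies throughout $J$. Let $D$ be a minimal $L$-invariant subtree of $J$. A subtree $P\subseteq D$ spans exactly when $LP=D$. We first note:

> $(*)$ If $D=LP_1\cup\dots\cup LP_m$ for subtrees $P_j$, then some $P_j$ spans.

Indeed, since $D$ is connected, we can reorder and translate the $P_j$ so that each meets the union of its predecessors. Then apply Lemma 7 repeatedly.

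*Step 1: $D^h$ spans for some $h\neq1$.* Let $N'\le N$ be open and normal in $H$. For $g\in H\smallsetminus N$, put
$$T(g)=\{x\in T: gx\in N'x\}\subseteq S(H,N).$$
There are finitely many such subgraphs. Those for which $gN'$ has prime power order already cover $S(H,N)$, since each $H_xN'/N'$ is generated by elements of prime power order. If the order of $gN'$ is a power of $p$, then
$$T(g)=S(\langle g\rangle N',\langle g^p\rangle N').$$
By Corollary 6, the components of these subgraphs lie in finitely many $H$-orbits. Those contained in $J$ therefore lie in finitely many $L$-orbits. Intersect them with $D$ and apply $(*)$. We find that
$$W(N')=\{g\in H\smallsetminus N: D\subseteq L\,T(g)\}$$
is non-empty.

The sets $W(N')$ are closed and shrink with $N'$, so they have a common element $h$. For $x\in D$, the sets $\{l\in L: hlx\in N'lx\}$ are likewise non-empty, closed and shrinking. So $h$ fixes some $lx$. Thus $D=LD^h$.

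*Step 2: $L$ fixes a vertex.* By compactness and Zorn's lemma, $D^h$ contains a minimal spanning subtree $P$. It has finite diameter. By Lemma 7, it is not the union of two proper subtrees.

If $P$ is a vertex, we are done. Otherwise let $r\geq1$ be the greatest distance in $P$ from a chosen vertex, and let $P_0$ be the ball of radius $r-1$ in $P$ about that vertex. It is closed because $E$ is compact. Adding any closed set of edges of $P$, with their endpoints, to $P_0$ gives a subtree.

If two edges lay outside $P_0$, a clopen partition of $E(P)$ separating them would express $P$ as a union of two proper subtrees. So there is just one such edge $e$. Then $P$ is the union of $P_0$ and $\{d_0e,e,d_1e\}$, and hence equals the latter.

Pass to the barycentric subdivision. By Lemma 7, one half of $e$ spans, say the half containing $d_0e$. The union of its translates is connected, and it retracts onto $Ld_0e$ by a map constant along edges. Hence $L$ fixes $d_0e$. ∎

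## 5. Proof of Theorem 2

Call a maximal non-trivial vertex stabilizer a *factor*.

**Step 1: factors and components.** Let $L$ be the stabilizer of a component $J$ of $S(H,N)$. By Proposition 8, $L=H_v$ for some $v\in J$. If $h\in L\smallsetminus N$ fixes a vertex $w$, then $w\in T^h\subseteq J$, so $H_w\le L$. It follows that $L$ is a factor and determines $J$. Conversely, every $H_w\not\le N$ stabilizes the component containing $w$.

So the components of $S(H,N)$ correspond bijectively and equivariantly to the factors not contained in $N$. Letting $N$ vary, we see that:

- every non-trivial vertex stabilizer lies in a factor;
- factors are self-normalizing, and distinct factors intersect trivially.

This gives malnormality. It also shows that, for $U\le H$ open, the factors of $U$ are the non-trivial intersections of $U$ with factors of $H$.

**Step 2: lifting.** *Let $H_1,\dots,H_m$ be pairwise non-conjugate factors. A lifting problem for them, with arbitrary kernel, has a solution if $A=1$ or if they represent all conjugacy classes of factors.*

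Choose $N\le\ker\varphi$ with $H_i\not\le N$ and $N\cap H_i\le\ker\psi_i$ for all $i$. Put $Y=(N\backslash\pi_0(S))\sqcup H/N$, which is finite by Corollary 6. The $H_i$ determine points of $Y$ in distinct orbits, with stabilizers $H_iN$. Extend $\psi_i$ to $H_iN$ by killing $N$. Use trivial homomorphisms on the remaining orbits; under either hypothesis they lift $\varphi$. Now apply Lemma 5.

**Step 3: one prime.** *If $H_1,H_2$ are non-conjugate factors, and primes $p,q$ divide their respective orders, then $p=q$.*

Suppose $p<q$. Choose finite quotients $Q_1$ of $H_1$ and $Q_2$ of $H_2$ containing $C_p$ and $C_q$ respectively. By Step 2, each quotient map extends to a homomorphism $H\to Q_i$ killing the other factor. Let $U$ be the preimage of $C_p\times C_q$ under $H\to Q_1\times Q_2$. Its non-conjugate factors $U\cap H_1$ and $U\cap H_2$ map onto $C_p$ and $C_q$.

Let $x,y$ be elements of orders $p,q$ in a finite group $Q$. By Step 2 for $U$, some homomorphic image of $U$ in $Q$ contains conjugates of both. For a contradiction, we choose $x,y$ so that no such subgroup is soluble.

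- If $q\ge5$, take a $p$-cycle and a $q$-cycle in $S_q$. The $p$-cycle fixes at least two points. But in a soluble transitive group of prime degree, only the identity fixes two points (Galois).
- If $(p,q)=(2,3)$, take $Q=\mathrm{PGL}_2(9)$, with $x$ an involution having no fixed point on the projective line. Any conjugates of $y$ and $x$ can be written in a common coordinate as $z\mapsto z+1$ and $z\mapsto\nu/z$. Here $\nu$ is a non-square, so $\nu\notin\mathbb F_3$. The group they generate contains the images of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \nu^{-1}&1\end{smallmatrix}\right)$. By Dickson's theorem [G, Theorem 2.8.4], these images generate $\mathrm{PSL}_2(9)$ or $A_5$.

**Step 4: conclusion.** Suppose all factors are pro-$p$ for one $p$. By Step 2, the map
$$\operatorname{Hom}(H,C_p)\to\bigoplus_{i=1}^m\operatorname{Hom}(H_i,C_p)$$
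is surjective for any pairwise non-conjugate factors. Hence $\sum d(H_i)\le d(H)$, there are finitely many classes, and (b) holds.

Otherwise, by Step 3, there is a single class, represented by a factor $C$ whose order has two distinct prime divisors. If $C=H$, then (a) holds.

Suppose $C\ne H$. Take any open normal $N$ with $U=CN\ne H$. By Step 3 for $U$, every factor of $U$ is $U$-conjugate to $C$. So $U\cap hCh^{-1}=1$ for all $h\notin U$. Hence $C\cap N=1$, so $C$ is finite, and $H/N$ is a finite Frobenius group with complement $C$.

The Frobenius kernel consists of the elements of order prime to $|C|$. Its preimage $R$ in $H$ is therefore independent of $N$, and $H=R\rtimes C$. By Higman's theorem [Hi], a finite soluble group with a fixed-point-free automorphism of prime order $\ell$ is nilpotent, of class bounded in terms of $\ell$. So $R$ is nilpotent.

The group $R$ acts freely on the tree, so it is projective by Step 2. Its non-trivial Sylow subgroups are thus nilpotent free pro-$p$ groups, that is, copies of $\mathbb Z_p$. Hence $R=\widehat{\mathbb Z}_\pi$. The Frobenius complement $C$ acts faithfully on each quotient $\mathbb Z/p$ of $R$, so it is cyclic. This is (c).

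In every case there are finitely many classes and $\sum d(H_i)\le d(H)$. Step 2 now solves all lifting problems, and Lemma 4(1) gives the embeddings. ∎

## 6. Three-manifolds

### Hierarchies

A *hierarchy* of length $0$ for a profinite group $G$ has $G$ as its only *terminal group*. A hierarchy of length at most $k+1$ is an acylindrical action on a tree, together with hierarchies of length at most $k$ for the vertex stabilizers. Its terminal groups are theirs.

**Corollary 9.** *Let $G$ have a hierarchy, and let $H\le G$ be finitely generated and prosoluble. Then one of the following holds:*

- **(a)** *$H$ lies in a terminal group;*
- **(b)** *for some $p$, $H$ is projective relative to a finite malnormal family of finitely generated pro-$p$ groups, each lying in a terminal group;*
- **(c)** *$H$ is a Frobenius group $\widehat{\mathbb Z}_\pi\rtimes C$.*

*Proof.* Induct on the length, using Theorem 2 and transitivity. A pro-$p$ group is never Frobenius. ∎

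We use the same geometric input as [LZ1].

**(G1)** For $M$ closed and orientable, $\widehat{\pi_1M}$ has a hierarchy whose non-trivial terminal groups are the completed fundamental groups of the geometric pieces of its irreducible summands. The first level is the Kneser–Milnor decomposition, with trivial edge groups. The second is the JSJ decomposition, whose profinite tree is 4-acylindrical [WZ3, Proposition 4.2]. The completions of aspherical pieces have finite cohomological dimension, by goodness [WZ3, §1], and so are torsion-free.

**(G2)** Let $\Gamma$ be torsion-free and virtually compact special. Then $\operatorname{cd}\widehat\Gamma<\infty$ [WZ1, Proposition 3.2]. If $\Gamma$ is hyperbolic, an open subgroup of $\widehat\Gamma$ has a hierarchy with trivial terminal groups [WZ1, Theorems 1.4 and 3.3]. If $\Gamma$ is toral relatively hyperbolic, the same holds with terminal groups conjugate to closures of abelian subgroups, each isomorphic to a finite-index subgroup of a peripheral group [E; Z1, proof of Theorem 1.3]. These statements apply to finite-volume hyperbolic 3-manifold groups [A, Wi]. For those groups, closures of cusp subgroups are malnormal [WZ1, Lemma 4.5].

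**(G3)** Let $O$ be a compact hyperbolic 2-orbifold whose only singularities are cone points. If $\partial O\ne\emptyset$ or $\chi(O)<-3$, then $\widehat{\pi_1O}$ has a hierarchy with finite cyclic terminal groups.

Indeed, if $\partial O\neq\emptyset$, then $\pi_1O$ is a free product of cyclic groups. Otherwise cut along a two-sided non-separating curve or, if there is none, a curve surrounding three cone points. The pieces are hyperbolic, so the curve generates a malnormal subgroup. The splitting passes to the completion by subgroup separability [S1]. The closure $\widehat{\mathbb Z}$ of the edge group meets its other conjugates in finite groups [WZ1, Corollary 3.4], hence trivially.

We also use Serre's theorem [Se]: a torsion-free profinite group has the same cohomological dimension as its open subgroups.

Theorems A–D of [LZ1] follow at once. Apply Corollary 9 to the intersection $H_0$ of $H$ with the open subgroup in (G2). In the hyperbolic case $H_0$ is projective, and so is $H$ by Serre's theorem. In the toral case $H_0$ is abelian or, by Lemma 4(2), embeds in a free prosoluble product of abelian pro-$p$ groups.

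For cusped manifolds we must also pass from $H_0$ back to $H$. Part (1) of the next lemma is a form of the cohomological criterion of [Z2], found independently by Wilkes (see [LZ2]).

**Lemma 10.** *Let $\Omega$ be a non-empty profinite $H$-space with finitely many orbits. Say that $H$ is projective relative to $\Omega$ if it is so relative to the stabilizers of orbit representatives.*

1. *This holds if and only if $\Delta=\ker(\widehat{\mathbb Z}[[\Omega]]\to\widehat{\mathbb Z})$ is a projective $H$-module. In that case, every subgroup acting freely on $\Omega$ is projective.*
2. *If $\operatorname{cd}H<\infty$ and an open subgroup $H_0$ is projective relative to $\Omega$, then so is $H$.*

*Proof.* (1) By induction on the derived length of the kernel, only lifting problems with abelian kernel matter. These all have solutions exactly when, for every finite $H$-module $K$, the restriction map
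$$H^j(H,K)\to\bigoplus_i H^j(H_i,K)$$
is injective for $j=2$ and surjective for $j=1$. By Shapiro's lemma and the long exact sequence, this says $\operatorname{Ext}^1_H(\Delta,K)=0$. For a subgroup acting freely, $\Delta\to\widehat{\mathbb Z}[[\Omega]]$ is then a projective resolution of $\widehat{\mathbb Z}$.

(2) Since $\Delta$ is projective over $\widehat{\mathbb Z}$, we have $\operatorname{Ext}^j_H(\Delta,-)=0$ for $j>\operatorname{cd}H$. Suppose the largest degree in which it is non-zero on finite modules is $j\ge1$. In this degree the functor is right exact. It vanishes on modules coinduced from $H_0$, and every finite module is a quotient of such a module. This is a contradiction. ∎

### The geometric pieces

Say that $H$ has *type $p$* if it is projective relative to finitely many subgroups, each of which embeds in a member of $\mathcal L_p$. By Lemma 4(2), a finitely generated prosoluble group of type $p$ satisfies (i).

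**Proposition 11.** *Let $X$ be a geometric piece as in (G1), and let $H\le\widehat{\pi_1X}$ be finitely generated and prosoluble. Then $H$ satisfies the conclusion of Theorem 1. If $H$ is pro-$p$, it has type $p$.*

*Proof.* We use the classification of geometric 3-manifolds [S2; AFW, Chapter 1]. The twisted interval bundle over the Klein bottle is a retract of its double, which is flat. So there are four cases.

**Spherical.** Here $H$ is itself a soluble spherical 3-manifold group. It is therefore cyclic or a central extension as in (iii). If it is a $p$-group, it is cyclic or generalized quaternion.

**Closed flat, Nil or Sol.** The group $\Gamma=\pi_1X$ has a normal torus bundle subgroup $\Gamma_*$ of index at most 2, unless $X$ is one of the Nil manifolds in (v′). In those cases take $\Gamma_*$ to be the kernel of the map to the rotation group of the base, which is cyclic of order 3, 4 or 6. So (iv), (v) or (v′) holds.

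Suppose $H$ is pro-$p$. Choose a finite-index subgroup $\mathbb Z^2\rtimes_A\mathbb Z$ of $\Gamma_*$ with $A\equiv I\pmod p$. Its completion has a normal pro-$p'$ subgroup with pro-$p$ quotient. So does the normal core $G_0$ of this completion in $\widehat\Gamma$, and hence so does $U=HG_0$. Thus $H$ embeds in the maximal pro-$p$ quotient of $U$, which is the pro-$p$ completion of $\Gamma'=\Gamma\cap U$.

The quotient $\Gamma'/(\Gamma'\cap\Gamma_*)$ is a cyclic $p$-group. If its order is at most 2, the pro-$p$ completion is in (L2). If its order is 3 or 4, it is in (L4).

**Hyperbolic.** If $X$ is closed, we have seen that $H$ is projective. Suppose $X$ has cusps, and call the conjugates of the closures of its cusp subgroups *cusp groups*. By (G2), Corollary 9 applies to an open normal subgroup $H_0$ of $H$, with terminal groups inside cusp groups. Case (c) is excluded because $H$ is torsion-free.

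If $H_0$ lies in a cusp group, then so does $H$, by malnormality. Then $H\le\widehat{\mathbb Z}^2$ satisfies (iv), and if it is pro-$p$ it embeds in $\mathbb Z_p^3\in\mathcal L_p$.

Otherwise, after dropping projective members, $H_0$ is projective relative to a malnormal family $A_1,\dots,A_n$ of copies of $\mathbb Z_p^2$ inside cusp groups. If $n=0$, then $H$ is projective by Serre's theorem. Suppose $n\geq1$, and put $\Omega=\bigsqcup H_0/A_i$.

By Lemma 10(1), any $\mathbb Z_p^2\le H_0$ has a non-trivial element fixing a point of $\Omega$. That point is unique by malnormality, so the whole $\mathbb Z_p^2$ fixes it. Taking stabilizers therefore identifies $\Omega$ with the set of maximal copies of $\mathbb Z_p^2$ in $H_0$. Conjugation extends the action on $\Omega$ to $H$.

By Lemma 10(2), $H$ is projective relative to some of the normalizers $N_H(A_i)$. Each lies in a cusp group, by malnormality, and contains $A_i$ as an open subgroup. So each is isomorphic to $\mathbb Z_p^2$, and $H$ has type $p$.

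**Seifert with hyperbolic base $O$.** Let $\bar H=H/Z$ be the image of $H$ in $\widehat{\pi_1O}$. The kernel $Z$ is torsion-free procyclic, and $H$ acts on it by $\pm1$.

No open subgroup of $\widehat{\pi_1O}$ is prosoluble, so $\bar H$ lies in open subgroups of arbitrarily large index. Hence (G3) and Corollary 9 apply to $\bar H$. In case (b), Lemma 4(2) gives (vi).

In cases (a) and (c), $\bar H=\widehat{\mathbb Z}_\pi\rtimes C$, where $\pi$ may be empty and $C$ is finite cyclic of order prime to $\pi$. Let $Z_\pi$ be the $\pi$-part of $Z$. For $q\in\pi$, a Sylow $q$-subgroup of $H/Z_\pi$ is $\mathbb Z_q$. For $q\notin\pi$, it is virtually procyclic and isomorphic to a Sylow subgroup of the torsion-free group $H$. By Serre's theorem all these Sylow subgroups are projective, so $H/Z_\pi$ is projective. Again Lemma 4(2) gives (vi).

Finally, suppose $H$ is pro-$p$. By Lemma 4(3), $\bar H$ is a free pro-$p$ product of finitely many procyclic groups. If $Z=1$, then $H$ is free pro-$p$, since it is torsion-free.

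Otherwise let $z$ generate $Z\cong\mathbb Z_p$. The preimage of a finite free factor of order $m_i$ is torsion-free and virtually $\mathbb Z_p$. So it is procyclic, with a generator $x_i$ satisfying $x_i^{m_i}=z$. Lift generators of the infinite free factors to elements $y_j$. With the appropriate signs, the abstract group
$$\Lambda=\langle z,x_i,y_j\mid x_i^{m_i}=z,\ y_jzy_j^{-1}=z^{\pm1}\rangle$$
maps to $H$. The induced map from its pro-$p$ completion is an isomorphism on $\overline{\langle z\rangle}$ and modulo $\overline{\langle z\rangle}$, so it is an isomorphism.

The group $\Lambda$ is the fundamental group of a Seifert manifold with boundary. It is residually $p$, because $\Lambda/\langle z\rangle$ is and $z$ has infinite order in $H$. Adding further generators that commute with $z$ preserves these properties, makes the base hyperbolic, and keeps $H$ as a retract of the pro-$p$ completion. So $H$ embeds in a group from (L3). ∎

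**Proof of Theorem 1.** A manifold with boundary is a retract of its double, so we may assume $M$ is closed. Apply Corollary 9 to the hierarchy (G1). In case (a), use Proposition 11. In case (b), each member of the family has type $p$ by Proposition 11; by transitivity so does $H$, and (i) holds. Case (c) is (ii). ∎

**Remark 12 (the items marked † are needed).** Let $X$ be a Nil manifold fibred over $S^2(3,3,3)$. The group $H=\widehat{\pi_1X}$ is finitely generated and soluble, but it satisfies none of the unmarked alternatives.

- It contains $\mathbb Z_5^2\times\mathbb Z_7^2$. This excludes (i), since a non-procyclic abelian subgroup of a free prosoluble product is conjugate into a factor.
- It is not virtually abelian, which excludes (ii)–(iv).
- Every subgroup of index at most 2 contains an element acting on the base by a rotation of order 3. Its derived subgroup therefore contains an open subgroup of the completed Heisenberg subgroup, and is non-abelian. This excludes (v).
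- It has cohomological dimension 3, which excludes (vi).

Similarly, a Sylow 3-subgroup $P$ of $H$ has cohomological dimension 3 and is neither metabelian nor virtually abelian. So it embeds in no group on the lists of [LZ1, WZ2]. A pro-3 subgroup of $\widehat{\pi_1(X\#X)}$ generated by conjugates of the two copies of $P$ shows that (L4) cannot be omitted either.

## 7. Proof of Theorem 3

Let $H$ be as in Theorem 3. It is torsion-free. Since $\mathcal C$ omits some finite group, there is $m\geq5$ such that no subgroup of $H$ maps onto $A_n$ for any $n\ge m$. We check that Corollary 9 still holds for $H$ and its open subgroups. Its proof used solubility in three places.

1. In Lemma 7, replace $A_5$ by $A_m$, which is also 2-generated.

2. In Step 4 of §5, the Frobenius case cannot occur. We showed that $C$ is finite and non-trivial before invoking Higman's theorem.

3. In Step 3 of §5, the factors are torsion-free, so they contain $\mathbb Z_p$ and $\mathbb Z_q$, where $p<q$. The argument there therefore works with $x$ and $y$ of orders $p^a$ and $q^b$, for any $a,b$.

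   Since $\log p/\log q$ is irrational and $q>2$, we can choose $n=q^b\ge m$ with $n/q<p^a<n/2$. Take a $p^a$-cycle and an $n$-cycle in $S_n$. A subgroup containing conjugates of both is transitive. It is also primitive. Indeed, in a non-trivial block system the support of the shorter cycle would lie in one block or be a union of blocks. Both are impossible, as the block size is a power of $q$ between $q$ and $n/q$.

   By Marggraf's theorem [W, Theorem 13.5], a primitive group of degree $n$ containing a non-trivial cycle of length less than $n/2$ contains $A_n$. This gives the required contradiction.

By (G2) and Corollary 9, an open subgroup of $H$ is projective. By Serre's theorem, so is $H$. ∎

## References

- **[A]** I. Agol, The virtual Haken conjecture, *Doc. Math.* 18 (2013), 1045–1087.
- **[AFW]** M. Aschenbrenner, S. Friedl and H. Wilton, *3-Manifold Groups*, EMS, 2015.
- **[E]** E. Einstein, Hierarchies for relatively hyperbolic virtually special groups, arXiv:1903.12284.
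- **[G]** D. Gorenstein, *Finite Groups*, Harper & Row, 1968.
- **[Ha]** D. Haran, On closed subgroups of free products of profinite groups, *Proc. London Math. Soc.* 55 (1987), 266–298.
- **[Hi]** G. Higman, Groups and rings having automorphisms without non-trivial fixed elements, *J. London Math. Soc.* 32 (1957), 321–334.
- **[J]** M. Jarden, Prosolvable subgroups of free products of profinite groups, *Comm. Algebra* 22 (1994), 1467–1494.
- **[LZ1]** L. C. Lopes and P. A. Zalesskii, Prosoluble subgroups of the profinite completion of the fundamental group of compact 3-manifolds, arXiv:2408.04152.
- **[LZ2]** L. C. Lopes and P. A. Zalesskii, Pro-$\mathcal C$ groups acting on profinite trees, arXiv:2607.23875.
- **[P]** F. Pop, On prosolvable subgroups of profinite free products and some applications, *Manuscripta Math.* 86 (1995), 125–135.
- **[R]** L. Ribes, *Profinite Graphs and Groups*, Springer, 2017.
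- **[RZ]** L. Ribes and P. Zalesskii, *Profinite Groups*, 2nd ed., Springer, 2010.
- **[S1]** P. Scott, Subgroups of surface groups are almost geometric, *J. London Math. Soc.* 17 (1978), 555–565; correction, 32 (1985), 217–220.
- **[S2]** P. Scott, The geometries of 3-manifolds, *Bull. London Math. Soc.* 15 (1983), 401–487.
- **[Se]** J.-P. Serre, Sur la dimension cohomologique des groupes profinis, *Topology* 3 (1965), 413–420.
- **[W]** H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
- **[Wi]** D. T. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Princeton University Press, 2021.
- **[WZ1]** H. Wilton and P. Zalesskii, Distinguishing geometries using finite quotients, *Geom. Topol.* 21 (2017), 345–384.
- **[WZ2]** H. Wilton and P. Zalesskii, Pro-$p$ subgroups of profinite completions of 3-manifold groups, *J. London Math. Soc.* 96 (2017), 293–308.
- **[WZ3]** H. Wilton and P. Zalesskii, Profinite detection of 3-manifold decompositions, *Compos. Math.* 155 (2019), 246–259; numbering as in arXiv:1703.03701.
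- **[Z1]** P. Zalesskii, The profinite completion of relatively hyperbolic virtually special groups, *Israel J. Math.* 260 (2024); arXiv:2205.13201.
- **[Z2]** P. Zalesskii, Relatively projective profinite groups, *European J. Math.* 9 (2023).
- **[Z3]** P. Zalesskii, Prosoluble subgroups of free profinite products, *Forum Math. Sigma* 12 (2024).
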